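\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Nearly tight bounds for making a $K_r$-free graph $k$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges must be deleted from a $K_r$-free graph on $n$ vertices, in the worst case, to leave a $k$-colorable graph? Fox, Himwich and Mani showed that $O(4^r n^2/k^{(r-1)/(r-2)})$ edges suffice, and conjectured that this order is correct for fixed $r$. We replace the factor $4^r$ by an absolute constant, and prove a lower bound that is within a factor $O(1+r^{-1}\log k)$ of the upper bound. It holds for all $r$ and $k$ once $n$ is a polylogarithmic factor above the point where the answer becomes nonzero. We also prove the exact analogue of the conjecture for oriented graphs with no transitive tournament on $r$ vertices. The conjecture itself remains open for $r\ge5$, and we show that the logarithm cannot be removed for the graphs we use.
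\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are natural unless a base is shown. We write $e(S)$ for the number of edges inside a vertex set $S$. For a graph $G$, let $h(G,k)$ be the least number of edges whose deletion leaves a $k$-colorable graph. Let $h(n,k,H)$ be the largest value of $h(G,k)$ among $n$-vertex graphs with no copy of $H$.

This function links several classical questions. For $k=1$ it is the Tur\'an number of $H$. For $k=2$ and $H$ a clique it is the subject of problems of Erd\H{o}s, one of which was solved by Sudakov~\cite{Su}. Deciding when it vanishes is essentially the off-diagonal Ramsey problem. Fox, Himwich and Mani~\cite{FHM} studied the range between these extremes. For cliques they proved that
\begin{equation}\label{e:FHM}
h(n,k,K_r)\le \frac53\cdot 4^{r-3}\cdot\frac{n^2}{k^{(r-1)/(r-2)}},
\end{equation}
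and they conjectured \cite[Conjecture 7.1]{FHM} that this is tight up to a factor depending on $r$ when $n$ is large in terms of $k$. They confirmed the case $r=3$ using Alon's pseudorandom triangle-free graphs~\cite{Al}. The case $r=4$ follows directly from a theorem of Mattheus and Verstraete~\cite[Theorem 3]{MV}, and also from the optimally pseudorandom $K_4$-free graphs of Han, Ihringer and Van Maldeghem~\cite{HIV}.

For $r\ge5$, the best lower bounds that we know of come from Ramsey numbers. If a $K_r$-free graph on $N$ vertices has independence number at most $N/(2k)$, then every $k$-coloring of it has at least $N/2$ monochromatic edges. Blowing it up gives $h(n,k,K_r)=\Omega(n^2/N)$ for $n\ge N$. By Brada\v{c}'s bound $R(r,s)=\Omega_r(s^{r-1}/(\log s)^{2r-4})$ from~\cite{Br}, one can take $N=O_r(k^{(r-1)/(r-2)}(\log k)^2)$. Two preprints of OpenAI~\cite{OA1,OA2} show that $R(r,s)=s^{r-1}/(\log s)^{r-2+o(1)}$, which yields
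\begin{equation}\label{e:known}
h(n,k,K_r)\ge \frac{n^2}{k^{(r-1)/(r-2)}(\log k)^{1+o(1)}}
\end{equation}
for fixed $r$ and $n$ large. To remove the $o(1)$ in this way one would have to show that the upper bound $R(r,s)=O_r(s^{r-1}/(\log s)^{r-2})$ of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} is tight, which is open for every $r\ge4$.

Our main result improves both \eqref{e:FHM} and \eqref{e:known}, with constants that do not depend on $r$. Its proof is self-contained and does not use \cite{OA1,OA2}.

\begin{thm}\label{t:main}
There are absolute constants $c,C>0$ such that the following holds. Let $r\ge3$ and $k\ge2$, and put $\theta=k^{1/(r-2)}$. If $n\ge Ck^{(r-1)/(r-2)}(\log k)^3$, then
$$\frac{c}{\log(2\theta)}\cdot\frac{n^2}{k^{(r-1)/(r-2)}}\le h(n,k,K_r)\le 2^{1/(r-2)}\cdot\frac{n^2}{k^{(r-1)/(r-2)}}.$$
The upper bound holds for all positive integers $n$ and $k$.
\end{thm}

The condition on $n$ is best possible up to a factor $O_r((\log k)^2)$. Indeed, greedy coloring with the bound of~\cite{AKS} shows that $h(n,k,K_r)=0$ for $n\le c_rk^{(r-1)/(r-2)}\log k$.

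Theorem~\ref{t:main} falls short of the conjecture by one logarithm. For a slightly larger class of graphs we obtain the exact order. Let $\vec h(n,k,r)$ be the largest value of $h(G,k)$ among $n$-vertex graphs that have an orientation with no transitive tournament on $r$ vertices. Clearly $h(n,k,K_r)\le\vec h(n,k,r)$.

\begin{thm}\label{t:oriented}
For each $r\ge3$ there is $C_r$ such that, if $k\ge2$ and $n\ge C_rk^{(r-1)/(r-2)}(\log k)^2$, then
$$\vec h(n,k,r)=\Theta_r\left(\frac{n^2}{k^{(r-1)/(r-2)}}\right).$$
\end{thm}

Thus no argument that applies equally well to oriented graphs can disprove the conjecture.

Both lower bounds use the digraph on point-hyperplane flags from~\cite{Br}, and the idea of keeping only the arcs that go forward in a linear order is also from there. The closest earlier result is due to Brada\v{c}, Janzer and Sarkar~\cite[Lemma 4.9]{BJS}. They show that in the resulting graph over $\FF_q$, sets of at least $q^{r-1+o(1)}$ vertices have density at least $q^{-1-o(1)}$. We give a spectral argument for an ordered blow-up of the digraph. It loses only a constant factor in the size of the sets and a factor $\log q$ in their density, and we show that the second loss is unavoidable for this graph. To reach small $n$, we prove that local density passes to a small random sample with only a constant factor loss.

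\medskip
\noindent{\bf Organization.} Section~\ref{s:upper} contains the upper bounds. In Section~\ref{s:dense} we count arcs between sets of flags and obtain locally dense $K_r$-free graphs. In Section~\ref{s:sample} we prove the sampling lemma and deduce the lower bounds. Section~\ref{s:loss} shows that the logarithm is really present in the construction, and Section~\ref{s:conclude} has some remarks and open problems.

\section{Cutting Graphs using Sparse Sets}\label{s:upper}

Throughout this section $\eta=1/(r-2)$. We choose the color classes one at a time, using the neighborhood argument of Erd\H{o}s and Szekeres~\cite{ES} in the following standard form.

\begin{lemma}\label{l:sparse}
If $G$ is a $K_r$-free graph on $n$ vertices and $1\le s\le n$, then some set of $s$ vertices spans at most $\frac12s^2(s/n)^\eta$ edges.
\end{lemma}
\begin{proof}
Let $\rho=(s/n)^\eta$ and $U_0=V(G)$. As long as $G[U_i]$ has a vertex of degree at least $\rho|U_i|$, let $U_{i+1}$ be the neighborhood of that vertex in $U_i$. The graph $G[U_i]$ is $K_{r-i}$-free, so the process stops after at most $r-2$ steps. The last set $U$ satisfies $|U|\ge\rho^{r-2}n=s$ and $e(U)\le\rho|U|^2/2$. A random $s$-element subset of $U$ contains each edge with probability at most $(s/|U|)^2$, and the lemma follows.
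\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{t:main} and~\ref{t:oriented}]
Let $G$ be $K_r$-free on $n$ vertices. Replacing each vertex by $b$ independent copies keeps $G$ free of $K_r$ and multiplies $h(G,k)$ by $b^2$, as in~\cite[Lemma 3.9]{FHM}. (Given a coloring of the blow-up, choose one random copy of each vertex.) So we may assume that $n=mk(k+1)/2$ for an integer $m$.

For $j=k,k-1,\ldots,1$ in turn, there are $mj(j+1)/2$ uncolored vertices. By Lemma~\ref{l:sparse}, some $jm$ of them span at most $\frac12j^2m^2(2/(j+1))^\eta$ edges, and we give these color $j$. As $\eta\le1$, we have $j^2(j+1)^{-\eta}\le jk^{1-\eta}$. Hence
$$h(G,k)\le 2^{\eta-1}m^2k^{1-\eta}\cdot\frac{k(k+1)}2=\frac{2^\eta n^2}{k^\eta(k+1)}\le\frac{2^\eta n^2}{k^{1+\eta}}.$$

For an oriented graph with no transitive tournament on $r$ vertices, use out-neighborhoods in Lemma~\ref{l:sparse}. The only change is that $e(U)\le\rho|U|^2$, so the final bound doubles.
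\end{proof}

\section{Locally Dense $K_r$-Free Graphs}\label{s:dense}

The lower bounds will come from graphs with the following property.

\begin{defn}
A graph $G$ is \emph{$(\delta,\rho)$-dense} if $e(S)\ge\rho|S|^2$ for every set $S$ of at least $\delta|V(G)|$ vertices.
\end{defn}

\begin{lemma}\label{l:partition}
If $G$ has $n$ vertices and is $(1/(2k),\rho)$-dense, then $h(G,k)\ge\rho n^2/(4k)$.
\end{lemma}
\begin{proof}
In any $k$-coloring, the classes of size at least $n/(2k)$ cover at least $n/2$ vertices. By the Cauchy--Schwarz inequality, the squares of their sizes sum to at least $n^2/(4k)$.
\end{proof}

\subsection{The flag digraph}

Let $t\ge2$, and let $q\ge4$ be a power of two. \emph{Points} and \emph{hyperplanes} are the subspaces of $\FF_q^{t+1}$ of dimension $1$ and $t$. A \emph{flag} is a pair $(a,b)$ consisting of a point $a$ and a hyperplane $b\supset a$. Let $\mcF$ be the set of flags. Following~\cite{Br}, define a digraph $D=D_{t,q}$ on $\mcF$ by
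$$(a,b)\to(a',b')\quad\text{if and only if}\quad a\subset b'\ \text{ and }\ a'\not\subset b.$$
It has no loops and no pair of opposite arcs. We include the short proof of its main property.

\begin{lemma}[\cite{Br}]\label{l:free}
The digraph $D$ has no transitive tournament on $t+1$ vertices.
\end{lemma}
\begin{proof}
Suppose that $(a_i,b_i)\to(a_j,b_j)$ for all $1\le i<j\le s$. For $j<s$, the hyperplane $b_j$ contains $a_1,\ldots,a_j$ but not $a_{j+1}$. So $a_1,\ldots,a_s$ are linearly independent. They all lie in $b_s$, and therefore $s\le t$.
\end{proof}

There are $v=(q^{t+1}-1)/(q-1)$ points and as many hyperplanes. The incidence matrix $Z$, whose rows are indexed by points, has all row and column sums equal to $d=(q^t-1)/(q-1)$. With $p=d/v$, we have
\begin{equation}\label{e:sizes}
\frac1{q+1}\le p<\frac1q,\qquad q^{2t-1}<|\mcF|<4q^{2t-1}\le q^{2t}.
\end{equation}
Two distinct points lie in $d-q^{t-1}$ common hyperplanes, so $ZZ^{T}=q^{t-1}I+(d-q^{t-1})J$, where $J$ is the all-ones matrix. It follows that the matrix $E=Z-pJ$ has operator norm
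$$\lambda=q^{(t-1)/2}.$$
In particular, a set $A$ of points and a set $B$ of hyperplanes form at most $p|A||B|+\lambda\sqrt{|A||B|}$ flags.

\subsection{Counting arcs}

For a nonempty set $X\subset\mcF$, let $\alpha_X(a)$ be the fraction of flags in $X$ whose point is $a$, and let $\beta_X(b)$ be the fraction whose hyperplane is $b$. We write $\|\cdot\|$ for the Euclidean norm, and $\vec e(X,Y)$ for the number of arcs from $X$ to $Y$. An arc is defined by one incidence and one non-incidence, and the next lemma handles the two conditions together.

\begin{lemma}\label{l:arcs}
For any nonempty sets $X,Y\subset\mcF$,
$$\frac{\vec e(X,Y)}{|X||Y|}\ge p(1-p)-\lambda\|\alpha_X\|\|\beta_Y\|-p\lambda\|\alpha_Y\|\|\beta_X\|-\frac{\lambda^2}{\sqrt{|X||Y|}}.$$
\end{lemma}
\begin{proof}
The indicator of an arc from $(a,b)$ to $(a',b')$ is
$$Z(a,b')\bigl(1-Z(a',b)\bigr)=p(1-p)+(1-p)E(a,b')-pE(a',b)-E(a,b')E(a',b).$$
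Average this over $(a,b)\in X$ and $(a',b')\in Y$. The averages of $E(a,b')$ and $E(a',b)$ are $\langle\alpha_X,E\beta_Y\rangle$ and $\langle\alpha_Y,E\beta_X\rangle$, which gives the first two error terms.

For the last term, regard the uniform distributions on $X$ and $Y$ as matrices $\mu$ and $\nu$ indexed by points and hyperplanes. The average of $E(a,b')E(a',b)$ is the Frobenius inner product of $\mu$ and $E\nu^TE$. Its absolute value is at most $\lambda^2\|\mu\|_F\|\nu\|_F=\lambda^2/\sqrt{|X||Y|}$.
\end{proof}

To apply this we need the marginals to be spread out. In a large set of flags, one of the two marginals may be concentrated, but only if the other compensates for it.

\begin{lemma}\label{l:heavy}
If $S\subset\mcF$ is nonempty and $0<\eps\le1$, then at most $11q^t/\eps$ flags $(a,b)\in S$ satisfy $\alpha_S(a)\beta_S(b)>\eps q^{-t-1}$.
\end{lemma}
\begin{proof}
Let $\tau=\eps q^{-t-1}$. For $i\ge0$, let $A_i$ be the set of points with $2^{-i-1}<\alpha_S(a)\le2^{-i}$, and let $x_i=\sum_{a\in A_i}\alpha_S(a)$. Then $|A_i|\le2^{i+1}x_i$ and $\sum_ix_i=1$. Define $B_j$ and $y_j$ from $\beta_S$ in the same way. Each flag in question lies in a set $A_i\times B_j$ with $2^{i+j}<1/\tau$. So the number of these flags is at most
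$$\sum_{2^{i+j}<1/\tau}\left(4p\,2^{i+j}x_iy_j+2\lambda\,2^{(i+j)/2}\sqrt{x_iy_j}\right)\le\frac{4p}\tau+2\lambda\sum_{2^u<1/\tau}2^{u/2}\le\frac{4p}\tau+\frac{7\lambda}{\sqrt\tau}.$$
Here we used that $\sum_{i+j=u}\sqrt{x_iy_j}\le1$ for each $u$. Finally, $p/\tau<q^t/\eps$ and $\lambda/\sqrt\tau=q^t/\sqrt\eps$.
\end{proof}

We now come to the main step. We cut a large set of flags into labeled pieces, so that pieces with the same label have many arcs between them even when they come from different sets. Put
$$K=2^{18}t^22^t\qquad\text{and}\qquad L=2\log_2q,$$
and call a set of flags \emph{large} if it has at least $Kq^t$ elements.

\begin{lemma}\label{l:pieces}
One can assign to every large set $S\subset\mcF$ disjoint subsets $S^0,\ldots,S^{L-1}$ of $S$ such that
\begin{enumerate}
\item at most $t$ of them are nonempty, and $\sum_\ell|S^\ell|\ge|S|/2$;
\item for any large sets $S$ and $R$, not necessarily distinct, and any $\ell$,
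$$\vec e(S^\ell,R^\ell)\ge\frac{|S^\ell||R^\ell|}{12q}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=2^t$, $\eps=64/K$ and $\tau=\eps q^{-t-1}$, so that $\sqrt{\eps\Delta}=1/(64t)$. Divide $\{0,\ldots,L-1\}$ into at most $t$ intervals, each consisting of at most $g=\lceil L/t\rceil$ consecutive integers. These intervals are the same for all sets $S$. Note that $\Delta^L=q^{2t}$ and $\Delta^g\le\Delta q^2$.

Let $S$ be large. A flag $(a,b)\in S$ has \emph{level} $\ell$ if $\Delta^{-\ell-1}<\alpha_S(a)\le\Delta^{-\ell}$. Since $\alpha_S(a)\ge1/|S|>q^{-2t}$, all levels lie in $\{0,\ldots,L-1\}$. Discard the flags with $\alpha_S(a)\beta_S(b)>\tau$. By Lemma~\ref{l:heavy} there are at most $11|S|/64<|S|/4$ of them. Split the remaining flags into at most $t$ \emph{pieces} according to the interval containing their level, and discard the pieces with fewer than $|S|/(4t)$ flags. At least $|S|/2$ flags survive.

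For each surviving piece choose a median level $\ell$. That is, at least half of its flags have level at least $\ell$, and at least half have level at most $\ell$. Call this piece $S^\ell$. Different pieces get different labels, as they come from different intervals. Let $S^\ell$ be empty for the unused labels. This proves (1).

For (2), we may assume that $S^\ell$ and $R^\ell$ are nonempty. Let $\ell_0$ be the least element of the interval containing $\ell$. Let $X$ consist of the flags of $S^\ell$ with level at least $\ell$ in $S$, and let $Y$ consist of the flags of $R^\ell$ with level at most $\ell$ in $R$. Then $|X|\ge|S|/(8t)$, so $\alpha_X\le8t\alpha_S$ and $\beta_X\le8t\beta_S$ pointwise. The same holds for $Y$ and $R$.

The squared norm of a probability vector is at most its largest entry. Also, a surviving flag $(a,b)$ of $S$ with level $j$ has $\beta_S(b)\le\tau/\alpha_S(a)<\tau\Delta^{j+1}$, and likewise for $R$. All flags of $X$ and $Y$ have levels between $\ell_0$ and $\ell_0+g-1$. Therefore
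\begin{align*}
\|\alpha_X\|^2&\le8t\Delta^{-\ell},&\|\beta_Y\|^2&\le8t\tau\Delta^{\ell+1},\\
\|\alpha_Y\|^2&\le8t\Delta^{-\ell_0},&\|\beta_X\|^2&\le8t\tau\Delta^{\ell_0+g}.
\end{align*}
Since $8t\lambda\sqrt{\tau\Delta}=8t\sqrt{\eps\Delta}/q=1/(8q)$, the three error terms in Lemma~\ref{l:arcs} satisfy
$$\lambda\|\alpha_X\|\|\beta_Y\|\le\frac1{8q},\qquad p\lambda\|\alpha_Y\|\|\beta_X\|\le\frac{pq}{8q}\le\frac1{8q},\qquad\frac{\lambda^2}{\sqrt{|X||Y|}}\le\frac{8t}{Kq}\le\frac1{100q}.$$
By \eqref{e:sizes} and $q\ge4$, the main term is $p(1-p)\ge3/(5q)$. Hence
$$\vec e(S^\ell,R^\ell)\ge\vec e(X,Y)\ge\frac{|X||Y|}{3q}\ge\frac{|S^\ell||R^\ell|}{12q}.\qedhere$$
\end{proof}

Taking $R=S$ gives local density with no logarithmic loss.

\begin{cor}\label{c:digraph}
The underlying graph of $D_{t,q}$ is $(Kq^{1-t},1/(48tq))$-dense.
\end{cor}
\begin{proof}
By \eqref{e:sizes}, a set $S$ of at least $Kq^{1-t}|\mcF|$ flags is large. By Lemma~\ref{l:pieces} and the Cauchy--Schwarz inequality, it spans at least $\sum_\ell|S^\ell|^2/(12q)\ge|S|^2/(48tq)$ arcs.
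\end{proof}

\subsection{Ordering the digraph}

Let $T=q^t$. Define a graph $G_{t,q}$ on $\mcF\times\{1,\ldots,T\}$ by joining $(f,i)$ and $(f',j)$ when $i<j$ and $f\to f'$ in $D$. A clique, listed by its second coordinates, gives a transitive tournament in $D$. So $G_{t,q}$ is $K_{t+1}$-free by Lemma~\ref{l:free}.

\begin{thm}\label{t:dense}
The graph $G_{t,q}$ is $\bigl(2Kq^{1-t},\,1/(2^{11}q\log_2q)\bigr)$-dense.
\end{thm}
\begin{proof}
Let $S$ be a set of at least $2Kq^{1-t}T|\mcF|\ge2KTq^t$ vertices, and let $S_i=\{f:(f,i)\in S\}$. The sets $S_i$ that are not large have total size at most $KTq^t\le|S|/2$. Apply Lemma~\ref{l:pieces} to the large ones, and put $m_\ell=\sum_i|S_i^\ell|$, where $i$ runs over the indices of large sets. Then $\sum_\ell m_\ell\ge|S|/4$. For $i<j$, each arc from $S_i^\ell$ to $S_j^\ell$ gives an edge inside $S$, and these edges are distinct. Thus
$$e(S)\ge\frac1{12q}\sum_\ell\sum_{i<j}|S_i^\ell||S_j^\ell|=\frac1{24q}\Bigl(\sum_\ell m_\ell^2-\sum_{\ell,i}|S_i^\ell|^2\Bigr)\ge\frac1{24q}\left(\frac{|S|^2}{16L}-|\mcF||S|\right).$$
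By \eqref{e:sizes} and $L\le q$, we have $|S|\ge2Kq^{2t}\ge Kq|\mcF|/2\ge32L|\mcF|$. Hence $e(S)\ge|S|^2/(768qL)$, which is enough.
\end{proof}

\section{Passing to Fewer Vertices}\label{s:sample}

Blow-ups of $G_{t,q}$ already give the lower bound in Theorem~\ref{t:main} for $n$ sufficiently large. For the stated range we sample vertices. Sampling from locally dense graphs is usually analyzed by the Kleitman--Winston method; see~\cite{MV} for independent sets and Nenadov~\cite{Ne} for sparse sets. We need to keep both density parameters up to constant factors. For this we use a minimax argument in the style of the dense model theorem~\cite{Go,RTTV}.

\begin{lemma}\label{l:sample}
There is an absolute constant $C_0$ such that the following holds. Let $G$ be a $(\delta,\rho)$-dense graph on $N$ vertices, where $0<\delta\le1/40$ and $\rho>0$. For every integer
$$n\ge\frac{C_0\log(1/\delta)\log N}{\delta\rho},$$
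there is a $(40\delta,\rho/128)$-dense graph on $n$ vertices that has a homomorphism to $G$.
\end{lemma}
\begin{proof}
Let $V=V(G)$ and let $A$ be the adjacency matrix of $G$. Put $\xi=\rho/144$ and $m=\lceil\xi^{-1}\log(4/\delta)\rceil$. For $w\in V^m$ and $v\in V$, let $d_w(v)$ be the number of entries of $w$ adjacent to $v$. Call a set \emph{simple} if it has the form $\{v:d_w(v)\le j\}$ with $w\in V^m$ and $j\in\{0,\ldots,m\}$. There are at most $(2N)^m$ simple sets.

Choose $v_1,\ldots,v_n\in V$ independently and uniformly. By the Chernoff bound, a fixed set of size at most $3\delta N$ contains $v_i$ for more than $18\delta n$ indices $i$ with probability at most $2^{-18\delta n}$. If $C_0$ is large, then $(2N)^m2^{-18\delta n}<1$. So we can fix $v_1,\ldots,v_n$ such that
\begin{equation}\label{e:simple}
\text{every simple set $B$ with $|\{i:v_i\in B\}|>18\delta n$ has $|B|>3\delta N$.}
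\end{equation}
Let $G'$ be the graph on $\{1,\ldots,n\}$ in which $i$ and $j$ are adjacent when $v_iv_j$ is an edge of $G$. Let $I$ be a set of at least $40\delta n$ indices, and let $\mu$ be the distribution of $v_i$ for a uniform $i\in I$. Then $\langle\mu,A\mu\rangle=2e_{G'}(I)/|I|^2$, so it suffices to show that $\langle\mu,A\mu\rangle\ge\rho/64$.

Let $\mathcal P$ be the set of probability vectors on $V$ with all entries at most $1/(2\delta N)$. We claim that for each probability vector $\nu$ on $V$ there is $f\in\mathcal P$ with
\begin{equation}\label{e:model}
\langle f,A\nu\rangle\le8\langle\mu,A\nu\rangle+8\xi.
\end{equation}
To see this, put $\gamma=\langle\mu,A\nu\rangle+\xi$. Choose the entries of $w\in V^m$ independently from $\nu$, and let $B=\{v:d_w(v)\le4m\gamma\}$. Each $d_w(v)$ is binomial with mean $m(A\nu)(v)$. By Markov's inequality, with probability at least $1/2$ we have $\sum_v\mu(v)d_w(v)\le2m\gamma$. In that case $\mu(B)\ge1/2$, and so $|B|>3\delta N$ by \eqref{e:simple}. On the other hand, by the Chernoff bound, a vertex with $(A\nu)(v)>8\gamma$ lies in $B$ with probability at most $e^{-m\gamma}\le\delta/4$. So with probability at least $3/4$, the set $B$ contains at most $\delta N$ such vertices. Both events occur for some $w$. Hence more than $2\delta N$ vertices satisfy $(A\nu)(v)\le8\gamma$, and the uniform distribution on them proves the claim.

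The expression $\langle f-8\mu,A\nu\rangle$ is affine in each of $f$ and $\nu$. By the minimax theorem, a single $f\in\mathcal P$ satisfies \eqref{e:model} for every $\nu$. Taking $\nu=f$ and then $\nu=\mu$, and using the symmetry of $A$, we get
\begin{equation}\label{e:twice}
\langle f,Af\rangle\le8\langle f,A\mu\rangle+8\xi\le64\langle\mu,A\mu\rangle+72\xi.
\end{equation}

Finally, form $S\subset V$ by including each $v$ independently with probability $2\delta Nf(v)$. Every set satisfies $e(S)\ge\rho(|S|^2-\delta^2N^2)$, and $\EE|S|=2\delta N$. By convexity,
$$2\delta^2N^2\langle f,Af\rangle=\EE\,e(S)\ge3\rho\delta^2N^2.$$
So $\langle f,Af\rangle\ge3\rho/2$. Since $72\xi=\rho/2$, inequality \eqref{e:twice} gives $\langle\mu,A\mu\rangle\ge\rho/64$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
Let $r_0=2+\lceil\log_2k\rceil$. If $r>r_0$, then $h(n,k,K_r)\ge h(n,k,K_{r_0})$, and $1\le k^{1/(r-2)}\le k^{1/(r_0-2)}\le2$. After adjusting the constants, we may therefore assume that $r\le r_0$.

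Put $t=r-1$, and let $q$ be the power of two with $2^{30}\theta\le q<2^{31}\theta$. Since $t^22^t\le2^{4(t-1)}$, we have
$$q^{t-1}\ge2^{30(t-1)}k\ge160Kk.$$
By Theorem~\ref{t:dense}, the $K_r$-free graph $G_{t,q}$ is $(\delta,\rho)$-dense with $\delta=1/(80k)$ and $\rho=\Omega(1/(\theta\log(2\theta)))$. It has $N\le q^{3t}$ vertices, so $\log N=O(t+\log k)=O(\log k)$. All implied constants here are absolute.

The assumption $n\ge Ck\theta(\log k)^3$ thus allows us to apply Lemma~\ref{l:sample}. It gives an $n$-vertex graph which is $(1/(2k),\rho/128)$-dense, and which is $K_r$-free because it has a homomorphism to $G_{t,q}$. Lemma~\ref{l:partition} now yields $h(n,k,K_r)\ge\rho n^2/(512k)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:oriented}]
Take $t=r-1$ and choose $q$ as above. By Corollary~\ref{c:digraph}, the underlying graph of $D_{t,q}$ is $(1/(80k),\Omega_r(1/\theta))$-dense. The logarithm of its order is $O_r(\log k)$. Apply Lemma~\ref{l:sample}, and orient the resulting graph by pulling back the arcs of $D_{t,q}$. By Lemma~\ref{l:free} this orientation has no transitive tournament on $r$ vertices, and Lemma~\ref{l:partition} completes the proof.
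\end{proof}

\section{The Cost of Ordering}\label{s:loss}

The factor $\log q$ in Theorem~\ref{t:dense} came from the number of labels. We now show that it is needed. The idea is to let the sets of points grow, and the sets of hyperplanes shrink, as we move along the order.

\begin{prop}\label{p:chain}
For every integer $1\le u\le\frac12\log_2q$, the graph $G_{t,q}$ has a vertex set $S$ with
$$|S|=\frac{(2^u-1)q^tT}4\ge2^{u-5}q^{1-t}|V(G_{t,q})|\qquad\text{and}\qquad e(S)\le\frac{8u|S|^2}{q\log_2q}.$$
\end{prop}
\begin{proof}
Write $q=2^s$. Let $W_0\subset\cdots\subset W_s=\FF_q$ be subspaces over $\FF_2$ with $\dim W_i=i$. We take orthogonal complements with respect to the form $\Tr(xy)$, where $\Tr$ is the trace to $\FF_2$. View the affine space $\FF_q^t$ as part of the projective space. For $x,y,m\in\FF_q$ and $z\in\FF_q^{t-2}$, let $[x,y,z,m]$ be the flag formed by the point $(x,y,z)$ and the hyperplane $\{(\tilde x,\tilde y,\tilde z):\tilde y-y=m(\tilde x-x)\}$. For $u\le i\le s$, let
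$$F_i=\bigl\{[x,y,z,m]:x\in W_i,\ m\in W_{i-u}^\perp,\ \Tr(mx)=1,\ \Tr(y)=0\bigr\}.$$
There are $2^i-2^{i-u}$ choices for $x$, and then $2^{s-i+u-1}$ choices for $m$. So $|F_i|=(2^u-1)q^t/4$.

An arc from $[x,y,z,m]\in F_i$ to $[x',y',z',m']\in F_j$ requires $y-y'=m'(x-x')$. This determines $y'$ from the other coordinates, so $\vec e(F_i,F_j)\le2|F_i||F_j|/q$. Taking traces also gives $\Tr(m'x)=1$, which is impossible if $i\le j-u$. So $\vec e(F_i,F_j)=0$ in that case.

Let $w$ be the power of two with $s/4<w\le s/2$. Divide $\{1,\ldots,T\}$ into consecutive intervals $I_1,\ldots,I_w$ of equal length, and let $S=\bigcup_{j=1}^wF_{u+j}\times I_j$. This set has the stated size, by \eqref{e:sizes}. For $j\le j'$, there can be edges from the $j$th part to the $j'$th part only if $j'-j<u$. Hence $e(S)\le uw\cdot(2/q)(|S|/w)^2\le8u|S|^2/(qs)$.
\end{proof}

The loss is also visible in $h(G,k)$ itself. Fix $t$, let $q^{t-1}=\Theta(k)$ as in the proof of Theorem~\ref{t:main}, and write $G=G_{t,q}$ and $N=|V(G)|$. For large $q$, choose $u$ so that $\sigma=|S|/N$ satisfies $\log\log q\le\sigma\lfloor k/2\rfloor=O(\log\log q)$. The projective group acts on $G$ by automorphisms and is transitive on flags. So $\lfloor k/2\rfloor$ independent random images of $S$ miss any given vertex with probability at most $1/\log q$. Color each covered vertex by the first image containing it, and color the others at random with the unused colors. Since $e(G)\le N^2/q$, this gives
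$$h(G,k)\le k\,e(S)+\frac{2e(G)}{k\log q}=O_t\left(\frac{(\log\log k)^3}{\log k}\cdot\frac{N^2}{k^{t/(t-1)}}\right).$$
Thus no sharper analysis of these graphs can prove the conjecture.

\section{Concluding Remarks}\label{s:conclude}

For each fixed $r\ge5$, a factor of order $\log k$ remains between the bounds in Theorem~\ref{t:main}. By Lemmas~\ref{l:partition} and~\ref{l:sample}, a positive answer to the following question would close the gap.

\begin{question}
Let $r\ge5$ be fixed. Is there, for every large $q$, a $K_r$-free graph that is $(O(q^{2-r}),\Omega(1/q))$-dense?
\end{question}

For $r=4$, Mattheus and Verstraete~\cite[Theorem 3]{MV} give, for each prime power $q\ge2^{40}$, a $K_4$-free graph on $q^2(q^2-q+1)$ vertices in which every set $S$ of at least $2^{24}q^2$ vertices has $e(S)\ge|S|^2/(256q)$. Applying Lemma~\ref{l:sample} to it shows that $h(n,k,K_4)=\Theta(n^2/k^{3/2})$ already for $n\ge Ck^{3/2}(\log k)^2$.

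We end with a remark on odd cycles. Theorem 1.4 in the arXiv version of~\cite{FHM} states that $h(n,k,C_{2\ell+1})=\Omega_\ell(n^2/k^{\ell+1})$ for large $n$. Its proof uses a graph with $N=\Theta_\ell(k^{2\ell+1})$ vertices and degree $d=\Theta_\ell(k^2)$, and shows that $\Omega(dN/k)$ edges must be deleted. This quantity has order $N^2/k^{2\ell}$, which agrees with the stated bound only when $\ell=1$. As far as we can see, the order of $h(n,k,C_{2\ell+1})$ is therefore still open for $\ell\ge2$. None of our results depends on that theorem.

\end{document}
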